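\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hch}{\mathcal{H}_{\rm ch}}
\newcommand{\db}{\partial_{\bar z}}
\begin{document}

\title{Arbitrarily flat topological bands at almost every twist angle in twisted bilayer honeycomb optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisted bilayer optical lattices allow moir\'e bands to be flattened by tuning the interlayer coupling strength (ICS). In the honeycomb geometry, numerical studies have found topological flat bands at a critical ICS for twist angles up to about $6^\circ$, with a residual ratio of bandwidth to gap. Here, we prove that neither restriction is intrinsic to the Hamiltonian. For almost every twist angle, a suitable lattice depth and a spatially uniform ICS produce isolated bands at the Dirac point energy whose relative bandwidth is as small as desired. These bands carry valley- and sublattice-resolved Chern numbers $\pm1$. The depth is fixed by a commensurate approximant of the twist angle, and the critical coupling is given in closed form in terms of the monolayer hopping. Although same-sublattice and opposite-sublattice tunneling have equal strength, the former drops out of the low-energy spectrum, and an exactly solvable chiral model remains. Every step from the two-component Schr\"odinger operator to this model is controlled in operator norm. The result is asymptotic, and the lattices it requires are much deeper than those of present experiments.
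\end{abstract}

\maketitle

\section{\label{Sec1}Introduction}

A relative twist between two honeycomb layers can almost remove the kinetic energy of their Dirac particles. In twisted bilayer graphene (TBG), this happens near a magic angle of about $1^\circ$~\cite{BM}. The resulting narrow bands are topologically nontrivial~\cite{Song} and host correlated phases, including superconductivity~\cite{Cao}.

The origin of these bands is best understood in the chiral model, where tunneling between equal sublattices is set to zero by hand. Tarnopolsky, Kruchkov and Vishwanath showed that this model has exactly flat bands~\cite{TKV}, and rigorous treatments followed~\cite{BEWZ,WL}. Huang and Stubbs recently constructed special nonchiral tunneling potentials that preserve exact flatness~\cite{HS}. Large twist angles have also been studied, both at commensuration~\cite{Mele} and close to it~\cite{Pal,SGL}. In particular, Scheer, Gu and Lian derived a continuum model near any commensurate angle and located its first magic angle, where the bands are flat except near the zone center~\cite{SGL}. These flat-band results concern effective Dirac models.

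Ultracold atoms provide a bilayer whose microscopic Hamiltonian is simple and whose interlayer coupling strength (ICS) is freely adjustable~\cite{GTC,Luo,Meng}. For honeycomb layers, Luo and Zhang found flat bands at a critical ICS for $\theta\lesssim6^\circ$~\cite{Luo}. Sui \emph{et al.} solved the Schr\"odinger problem numerically for a sequence of commensurate angles and obtained a winding Wilson loop~\cite{Sui}. At a depth of four recoil energies, their relative bandwidth $\Delta E/\Delta_g$ is below $0.2$ for $\theta\lesssim6.009^\circ$ and above $0.5$ for $\theta\gtrsim7.341^\circ$. A recent proposal for fractional Chern insulators in this platform also uses a small angle, $5.086^\circ$~\cite{Yang}.

Here, we study the Hamiltonian of Ref.~\cite{Sui} with no additional terms. We prove that $\Delta E/\Delta_g$ can be made arbitrarily small, with nontrivial valley-resolved topology, at almost every twist angle in the sense of Lebesgue measure. Our effective model belongs to the class introduced in Ref.~\cite{SGL}, and its zero modes are elliptic-type functions as in Ref.~\cite{TKV}. Three further steps lead to the result. First, we control the effective model when the commensurate approximant has a growing supercell and the ICS greatly exceeds the intralayer hopping. This is what gives access to typical angles. Second, we show that the same-sublattice tunneling becomes irrelevant even though it is not small. Third, we solve the remaining chiral model in closed form and bound its gap. The argument is entirely analytic.

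Section~\ref{Sec2} introduces the model and the known properties of a deep monolayer. Section~\ref{Sec3A} states the result and shows that it covers almost every angle. Its proof occupies Secs.~\ref{Sec3B}--\ref{Sec3E}, and Sec.~\ref{Sec4} discusses its scope.

\section{\label{Sec2}Theoretical Model}

Two internal states of an atom play the role of the layers. Each is trapped in its own honeycomb lattice, and a uniform field of strength $\Omega_R$ couples them. We measure lengths in units of the bond length $4\pi/(3\sqrt3k_0)$, where $k_0$ is the laser wave number. Energies are in units of $27E_r/(16\pi^2)$, where $E_r=\hbar^2k_0^2/(2m_a)$ is the recoil energy. Planar vectors are written as complex numbers, with $p\cdot r={\rm Re}(\bar pr)$. After a rotation of the axes, the Hamiltonian of Ref.~\cite{Sui} is
\begin{equation}\label{H}
H=\begin{pmatrix}-\nabla^2+V(r)&\Omega_R\\ \Omega_R&-\nabla^2+V(e^{-i\theta}r)\end{pmatrix},
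\qquad
V(r)=V_0\sum_{j=0}^2\cos\Big(\frac{4\pi}{3}\,\zeta^j\cdot r\Big),
\end{equation}
with $\zeta=e^{2\pi i/3}$ and $V_0>0$. It depends on $\theta$ only modulo $60^\circ$.

The geometry is conveniently described by the Eisenstein integers $\EE=\mathbb Z+\zeta\mathbb Z$, which have unique factorization. The hexagon centers of layer 1 form the lattice $\Lambda=i\sqrt3\,\EE$, with cell area $\cA=3\sqrt3/2$. The potential minima are the sites $a+\Lambda$, where $a=+1$ and $a=-1$ label the sublattices A and B. With $\kappa=2\pi i/\cA$, the reciprocal lattice is $\Lambda^*=\kappa\Lambda$, and the two valleys are $\pm\kappa+\Lambda^*$.

A commensurate rotation has the form $(p+iq\sqrt3)/(p-iq\sqrt3)$ with coprime integers $p,q$. The common factor of numerator and denominator divides $2i\sqrt3$. Removing it gives, up to a rotation by $180^\circ$,
\begin{equation}\label{mu}
e^{i\theta_0}=\mu/\bar\mu,\qquad \mu\in1+\Lambda,\qquad \mu,\bar\mu\ \text{coprime}.
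\end{equation}
The linear size $\ell=|\mu|$ of the supercell is comparable to $|p|+|q|$. For a nearby angle $\theta=\theta_0+\delta$, we define
\begin{equation}\label{eta}
\lambda=(e^{i\delta}-1)\mu,\qquad \eta=\ell|\lambda|=2\ell^2|\sin(\delta/2)| .
\end{equation}
The local stacking of the commensurate structure varies on the length $1/|\lambda|$. Thus $\eta$ is the ratio of the supercell size to this second moir\'e length.

For a deep monolayer, write $V={\rm const}+\omega^2v$ with
\begin{equation}\label{omega}
\omega=\frac{4\sqrt2\,\pi^2}{9}\sqrt{V_0/E_r}.
\end{equation}
Then $v=|r-x|^2+O(|r-x|^3)$ near each site $x$, and $v>0$ elsewhere. Let $d(x,y)$ be the distance in the Agmon metric $v\,|dr|^2$, and let $S$ be its smallest value between distinct sites. We use the following standard results on tunneling between nondegenerate wells~\cite{HelSj,Simon,Out,Carl}. For large $\omega$, the two $s$ bands are separated from all higher bands by at least $c\omega$. They are spanned by real orthonormal Wannier functions $w_x$, permuted by the lattice symmetries, such that
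\begin{equation}\label{wannier}
\big\|w_x-\sqrt{\omega/\pi}\,e^{-\omega|r-x|^2/2}\big\|\le C\omega^{-1/2},
\qquad
\big\|e^{c\sqrt\omega|r-x|}w_x\big\|\le C .
\end{equation}
The hopping between $x\ne y$ is $O(e^{-(1-\epsilon)\omega d(x,y)})$ for every $\epsilon>0$. At zero quasimomentum the unit cell is a symmetric double well, and its two lowest levels are split by $e^{-\omega[S+o(1)]}$.

For our potential, only nearest neighbors attain the distance $S$. To see this, surround each site by the triangle of its three adjacent hexagon centers. The edges lie on mirror lines of $V$. Any path between two sites must leave one triangle and enter another, and reflecting a shortest path from a site to its boundary joins two nearest neighbors. Hence that boundary is at distance $S/2$. Another pair could attain $S$ only through a common vertex. However, a shortest path to the boundary cannot end at a vertex, because $v>0$ there and the path can be cut short to an edge.

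Let $-t$ be the nearest-neighbor matrix element. The splitting above is then $6t+O(e^{-\omega(S+c)})$, so $t=e^{-\omega[S+o(1)]}$. In operator norm, the $s$-band Hamiltonian is
\begin{equation}\label{tb}
E_D+h+O(te^{-c\omega}),\qquad h=-t\sum_{|x-y|=1}|x\rangle\langle y| ,
\end{equation}
where $E_D$ is the Dirac point energy. A semiclassical formula for $t$ in this lattice is given in Ref.~\cite{Lee}.

\section{\label{Sec3}Flat bands at almost every twist angle}

From now on, $\epsilon$ is an arbitrarily small positive exponent, which may change from line to line. In the result and its proof, the positive constants $c$ and $C$ depend only on $\epsilon$ and on a fixed positive lower bound for $|\sin3\theta|$. The symbol $O(\ell^{-\infty})$ denotes a quantity smaller than every inverse power of $\ell$.

\subsection{\label{Sec3A}The critical coupling}

We call $\mu$ a \emph{good approximant} of $\theta$ if
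\begin{equation}\label{good1}
\ell^{-1/2}<\eta<1/\ln\ell
\end{equation}
and
\begin{equation}\label{good2}
|\bar\mu n-\mu n'|\ge\ln^3\ell\quad\text{for all }n,n'\in\EE\text{ with }0<|n|\le\ell/\ln^6\ell .
\end{equation}
The second condition excludes a much shorter approximate period. Given a good approximant, we set $s=\eta^{1/5}$ and choose
\begin{equation}\label{critical}
V_0=\frac{81}{2\pi^4}\Big(\frac{\ell}{s}\Big)^4E_r,
\qquad
\Omega_R=\frac{6\sqrt3\,\pi}{\Gamma(1/3)^3}\;t\,\ell s^3\approx1.698\,t\,\ell s^3 .
\end{equation}
The first choice means $\omega=4\ell^2/s^2$. The natural energy scale is $E_*=3t\eta/(2\ell)$.

Our main result is the following. \emph{For every good approximant with sufficiently large $\ell$, the Hamiltonian~(\ref{H}) with the parameters~(\ref{critical}) has these two properties.}

\emph{(i) Its spectrum in the interval $|E-E_D|<cs^{\epsilon}E_*$ is nonempty and lies within $|E-E_D|\le Cs^{1/2-\epsilon}E_*$. In particular, the total width $\Delta E$ of these bands and the sum $\Delta_g$ of the two adjacent gaps satisfy}
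\begin{equation}\label{ratio}
\Delta E/\Delta_g\le C\eta^{1/11}.
\end{equation}

\emph{(ii) The flat-band subspace splits into four subbands, labeled by valley $\nu=\pm1$ and sublattice $a=\pm1$, whose Chern numbers are $\nu a$ up to one overall sign.}

No periodicity of $H$ is assumed. The subbands and their Chern numbers are defined for any $\theta$ in Sec.~\ref{Sec3E}.

We first show that almost every $\theta$ has good approximants with arbitrarily large $\ell$. Khinchin's theorem~\cite{Khinchin} implies two facts for almost every real $x$. There are infinitely many fractions with $|x-q/p|<1/(p^2\ln p\,\ln\ln p)$, and all fractions obey $|x-q/p|\ge c_x/[p^2\ln^2(2+p)]$. Take $x=\tan(\theta/2)/\sqrt3$. Since $\eta$ is comparable to $p^2|x-q/p|$, there are infinitely many $\mu$ with $c_\theta/\ln^2\ell\le\eta=o(1/\ln\ell)$. This gives Eq.~(\ref{good1}).

For the same $\theta$ and all $n,n'\in\EE$ with $n\neq0$, we have
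\begin{equation}\label{dioph}
|n-e^{i\theta}n'|\ge\frac{c_\theta}{|n|\ln^2(2+|n|)} .
\end{equation}
If $|n|\ne|n'|$, this holds because $|n|^2$ and $|n'|^2$ are different integers. Otherwise $n/n'=\pm\mu'/\bar\mu'$ is a commensurate rotation in lowest terms. Then $\mu'$ divides $n$, so $|\mu'|\le|n|$, and Eq.~(\ref{dioph}) follows from the lower bound on $|x-q/p|$. For the $n$ in Eq.~(\ref{good2}) and $|n'|\le|n|+1$, we obtain $|\bar\mu n-\mu n'|\ge c_\theta\ln^4\ell-\eta$. For larger $n'$ the left side is at least $\ell$. Hence Eq.~(\ref{good2}) holds for large $\ell$.

Along these approximants $\eta\to0$, so \emph{$\Delta E/\Delta_g\to0$ at almost every fixed twist angle}. Moreover, Eq.~(\ref{good1}) is an open condition on $\theta$, and Eq.~(\ref{good2}) involves only $\mu$. Any prescribed flatness is therefore reached on an open set of angles of full measure. This set contains commensurate angles in every interval.

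\subsection{\label{Sec3B}The low-energy Hamiltonian}

We will remove high-energy states three times with one estimate. Let $A$ be self-adjoint, let $P$ be a projector, and put $Q=1-P$. Suppose that $AP$ is bounded and that $A_Q=QAQ$ is invertible on the range of $Q$. With $X=A_Q^{-1}QAP$ and $\Sigma=PAQX$, we have $X^2=0$ and
\[
A=(1+X^\dagger)\,[(PAP-\Sigma)\oplus A_Q]\,(1+X).
\]
Inverting $A-i$ in this form shows, for small $\|X\|$, that
\begin{equation}\label{elim}
\big\|(A-i)^{-1}-(PAP-i)^{-1}P\big\|\le C\big(\|A_Q^{-1}\|+\|X\|+\|\Sigma\|\big).
\end{equation}

\emph{Higher bands.} Take $A=(H-E_D)/E_*$ and project on the $s$ bands of both layers. The other bands lie at least $c\omega$ away. Also, $t$ is exponentially small in $\omega$, and $\Omega_R/E_*=O(\omega)$. The right side of Eq.~(\ref{elim}) is therefore $O(\ell^{-\infty})$. So is the remainder in Eq.~(\ref{tb}) divided by $E_*$.

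The interlayer matrix elements are $\Omega_RI_{xy}$, where $I_{xy}$ is the overlap of Wannier functions in different layers. By Eq.~(\ref{wannier}),
\begin{equation}\label{overlap}
I_{xy}=e^{-\omega|x-y|^2/4}+O(\omega^{-1/2}),\qquad |I_{xy}|\le Ce^{-c\sqrt\omega|x-y|}.
\end{equation}
At a further cost $O(\ell^{-\infty})$, we keep only pairs with $|x-y|\le\ell^{-1}\ln^2\ell$. Each site then has at most one partner. The interlayer operator becomes $W=\Omega_R\,\rho B\rho$, where $\|B\|\le1$ and $\rho$ is diagonal. Its entries are $|I_{xy}|^{1/2}$ on paired sites and zero elsewhere.

\emph{States far from the Dirac points.} Since $\Omega_R/t\to\infty$, the operator $W$ is not a small perturbation of $h$. It can nevertheless be controlled because the paired sites are far apart. In this step we use $t$ as the energy unit. Let $P$ now project on quasimomenta within $1/\ell$ of a Dirac point, and put $G=Qh^{-1}Q$. Suppose that the sites of a set $Y$ are at least $R$ apart within each layer, with $1\le R\le\ell$. We claim that
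\begin{equation}\label{sparse}
\|1_YP\|^2\le\frac{C}{R^2},\qquad
\|1_YG1_Y\|\le\frac{C\ell}{R^2},\qquad
\|G1_Y\|^2\le\frac{C\ell^2\ln\ell}{R^2}.
\end{equation}

Consider a smooth matrix function of quasimomentum, supported within $O(p)$ of the Dirac points, whose derivatives of order $j$ are $O(p^{-j})$. Its real-space kernel is bounded by $Cp^2(1+p|x-y|)^{-3}$. On $Y$, the diagonal of this kernel is $O(p^2)$, and its off-diagonal row sums are $O(R^{-2})$. Dominating $P$ by such a function with $p=1/\ell$ gives the first bound.

Next, decompose $G$ into smooth dyadic shells with $1/\ell\lesssim p\lesssim1$ and a remainder within $4/\ell$ of the Dirac points. Each shell is $p^{-1}$ times a function of the above kind. Its on-site elements vanish, because $h^{-1}$ connects opposite sublattices. The shells thus contribute $C\sum_pp^{-1}R^{-2}\le C\ell/R^2$. The remainder has norm $O(\ell)$ and contributes the same amount, by the argument used for $P$. Finally, the same decomposition of $G^2$ gives $C\sum_pp^{-2}(p^2+R^{-2})\le C(\ln\ell+\ell^2/R^2)$. This proves Eq.~(\ref{sparse}).

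To apply it, consider two distinct pairs, displaced by $n$ in layer 1 and by $e^{i\theta}n'$ in layer 2, with $|n|<\ell$. If both pairs have length at most $b$, then
\[
|\bar\mu n-\mu n'|=\ell\,|n-e^{i\theta_0}n'|\le2\ell b+2\eta .
\]
For $b=1/(4\ell)$ the right side is less than 1. The Eisenstein integer on the left must then vanish, so $\mu$ divides $n$, which is impossible. These short pairs are thus separated by at least $c\ell$. For $b=\ell^{-1}\ln^2\ell$, Eq.~(\ref{good2}) shows that all pairs are separated by at least $c\ell/\ln^6\ell$. On pairs longer than $1/(4\ell)$, Eq.~(\ref{overlap}) gives $\rho\le Ce^{-c/s}$. This factor overcomes any power of $\ln\ell$, since $\ln\ell<s^{-5}$. Splitting $\rho$ into its short and long parts, we find
\begin{equation}\label{rho}
\|\rho P\|\le C/\ell,\qquad\|\rho G\rho\|\le C/\ell,\qquad\|G\rho\|^2\le C\ln\ell .
\end{equation}

Because $\Omega_R=O(\ell s^3)$, the operator $\mathcal K=\Omega_R\rho G\rho$ has norm $O(s^3)$. For $A=(h+W)/E_*$, the quantities in Eq.~(\ref{elim}) are exactly
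\begin{align}
A_Q^{-1}&=E_*\big[G-\Omega_RG\rho B(1+\mathcal KB)^{-1}\rho G\big],\nonumber\\
X&=\Omega_RG\rho\,(1+B\mathcal K)^{-1}B\rho P,\\
\Sigma&=(\Omega_R/E_*)\,P\rho B\mathcal K(1+B\mathcal K)^{-1}B\rho P.\nonumber
\end{align}
By Eq.~(\ref{rho}), their norms are $O(s^5+s^8\ln\ell)$, $O(s^3\sqrt{\ln\ell})$ and $O(s)$. All three are $O(s^{1/2})$. It remains to compute $P(h+W)P$.

\emph{Envelope functions.} In the valley $\nu=+1$, we write the amplitude on sublattice $a$ of layer $l$ as $\sqrt{\cA}\,e^{iK_l\cdot x}\phi_{la}(x)$. The carriers are $K_1=\kappa\mu$ and $K_2=e^{i\theta}\kappa\bar\mu=e^{i\delta}K_1$, and the envelopes have momenta at most $1/\ell$. The other valley is obtained by complex conjugation. This identifies the range of $P$ isometrically with the space of such envelopes.

An A site $x$ of layer 1 has the neighbors $x+\zeta^j$. We have $e^{iK_1\cdot\zeta^j}=\gamma\zeta^j$, where $\gamma=e^{i{\rm Re}(\kappa\mu)}$ is a cube root of unity. The AB element of $h$ is therefore $-3t\gamma\,\partial_{\bar r}$ in layer 1 and $-3t\bar\gamma e^{-i\theta}\partial_{\bar r}$ in layer 2. The neglected terms are $O(t/\ell^2)$, which is $O(\eta E_*)$ by Eq.~(\ref{good1}).

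In the coordinate $z=\bar\lambda r$, these elements become $E_*\gamma_l(-2i\db)$, with $\gamma_1=-i\gamma\lambda/|\lambda|$ and $\gamma_2=-i\bar\gamma e^{-i\theta}\lambda/|\lambda|$. The identity $\lambda/\bar\lambda=-e^{i\theta}$ gives $\gamma_1\gamma_2=1$. Writing $\gamma_2=e^{i\chi}$, we obtain
\begin{equation}\label{chi}
e^{6i\chi}=e^{-3i\theta},\qquad|\sin\chi|\ge\tfrac16|\sin3\theta| .
\end{equation}

In $PWP$, we replace $I_{xy}$ by the Gaussian of Eq.~(\ref{overlap}) and restore the distant pairs. By the first bound in Eq.~(\ref{sparse}), the error in units of $E_*$ is $O[\ln^{12}\ell/(s\ell)]=O(s)$. The Gaussian has the Fourier transform $\hat I(p)=(4\pi/\omega)e^{-|p|^2/\omega}$. By Poisson summation, the lattice Fourier transform of the amplitude in layer 1 is
\[
\cA^{-1/2}\sum_{g\in\Lambda^*}e^{-ig\cdot a}\,\hat\phi_{1a}(p-K_1-g).
\]
In layer 2 the argument is $p-K_2-e^{i\theta}g$. Two such terms are coupled only if their centers $\kappa n$ and $e^{i\theta}\kappa n'$ are within $2/\ell$ of each other.

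If $\bar\mu n\ne\mu n'$, the centers are at least $|\kappa|/\ell>2.4/\ell$ apart at $\delta=0$. They can then be coupled only for $|n|\ge c\ell/\eta$. There $\hat I$ carries a factor $\exp(-cs^2/\eta^2)\le\exp(-c\ln^{8/5}\ell)$, and the sum of all these terms is $O(\ell^{-\infty})$. They include all intervalley scattering.

If $\bar\mu n=\mu n'$, the centers in the valley $\nu=+1$ are $\mu q$ and $e^{i\delta}\mu q$, with $q\in\kappa+\Lambda^*$. Their difference gives the plane wave $e^{i(\lambda q)\cdot r}=e^{iq\cdot z}$. Since $\mu,\bar\mu\in1+\Lambda$ and $\kappa\cdot a=0$, the sublattice phases combine to $e^{iq\cdot(a-a')}$. Replacing $\hat I(p)$ by $\hat I(\mu q)$ costs $O[1/(s\ell^2)]$ in units of $E_*$. The tunneling from $(2,a')$ to $(1,a)$ is thus $E_*\alpha F(z+a-a')$, where
\begin{equation}\label{F}
F(z)=\frac1\cA\sum_{q\in\kappa+\Lambda^*}e^{-s^2|q|^2/4}e^{iq\cdot z}
=\sum_{n\in\Lambda}e^{i\kappa\cdot n}g_s(z-n),\qquad
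g_s(z)=\frac{e^{-|z|^2/s^2}}{\pi s^2},
\end{equation}
and the choice~(\ref{critical}) corresponds to
\begin{equation}\label{alpha}
\alpha=\frac{4\pi\Omega_R}{\omega E_*}=\frac{4\sqrt3\,\pi^2}{\Gamma(1/3)^3}.
\end{equation}
We cut off $g_s$ smoothly and radially between $|z|=1/5$ and $1/4$, and normalize it again to unit integral. The change is smaller than any power of $s$.

Finally, we absorb the phases $e^{-ia\chi/2}$ in layer 1 and $e^{ia\chi/2}$ in layer 2. In the basis $(1A,2A,1B,2B)$, the Hamiltonian in units of $E_*$ becomes
\begin{equation}\label{Heff}
\cH=\Hch+M,\qquad
\Hch=\begin{pmatrix}0&D\\D^\dagger&0\end{pmatrix},\qquad
M=\begin{pmatrix}M_+&0\\0&M_-\end{pmatrix},
\end{equation}
with
\begin{equation}\label{D}
D=\begin{pmatrix}-2i\db&\alpha F(z-1)\\ \alpha\overline{F(z+1)}&-2i\db\end{pmatrix},\qquad
M_\pm=\alpha\begin{pmatrix}0&e^{\pm i\chi}F(z)\\ e^{\mp i\chi}\overline{F(z)}&0\end{pmatrix}.
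\end{equation}
The envelopes are still restricted to momenta $|p|\le1/\eta=s^{-5}$ in the variable $z$. As the tunneling has norm $O(s^{-2})$, a third use of Eq.~(\ref{elim}) removes this restriction at a cost $O(s)$.

Let $J$ map the envelopes of both valleys to the corresponding states of $H$, and let it annihilate momenta above $1/\eta$. With the conjugate valley included in $\cH$, we have shown that
\begin{equation}\label{reduction}
\Big\|\Big(\frac{H-E_D}{E_*}-i\Big)^{-1}-J(\cH-i)^{-1}J^\dagger\Big\|\le Cs^{1/2}.
\end{equation}

\subsection{\label{Sec3C}The AA stacking regions}

The tunneling in Eq.~(\ref{Heff}) is concentrated in disjoint spots of width $s$. The AA spots, described by $M$, are centered on $\Lambda$. The AB and BA spots are centered on $\pm1+\Lambda$. All have the same height, of order $s^{-2}$. Nevertheless,
\begin{equation}\label{AA}
\big\|(\cH-i)^{-1}-(\Hch-i)^{-1}\big\|\le Cs^{1/2-\epsilon}.
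\end{equation}
Physically, the phase $\chi$ opens a local gap of the type found by Mele~\cite{Mele}. Low-energy atoms are expelled from the AA spots, and such small obstacles hardly scatter them.

To prove Eq.~(\ref{AA}), take unit vectors $u,u'$ and set $\psi=(\cH-i)^{-1}u$ and $\phi=(\Hch+i)^{-1}u'$. By the resolvent identity, it suffices to bound $\langle\phi,M\psi\rangle$. We work on the disk of radius $1/2$ around each AA spot and sum over the disks. On such a disk, $\Hch$ is the free Dirac operator $\cH_0$. After a constant change of the phase of layer 2,
\[
M=\alpha g_s\,(\tau_x\cos\chi+Z\sin\chi),\qquad Z=-\tau_y\sigma_z ,
\]
where the Pauli matrices $\tau$ and $\sigma$ act on layer and sublattice.

The matrix $Z$ anticommutes with both $\cH_0$ and $\tau_x$. Let $\xi_0$ be a fixed smooth cutoff in each disk, equal to 1 on the spot. Integration by parts gives
\[
{\rm Re}\langle\xi_0Z\psi,\cH\psi\rangle=\alpha\sin\chi\int g_s|\psi|^2+O(\|\psi\|^2).
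\]
Since $\|\psi\|$ and $\|\cH\psi\|$ are at most 1, Eq.~(\ref{chi}) yields
\begin{equation}\label{expel}
\int g_s|\psi|^2\le C .
\end{equation}
In addition, $\cH_0\phi=u'-i\phi$ on the disks. Elliptic regularity bounds $\phi$ in the Sobolev space $H^1$ on the spots, and hence in every $L^p$ with $2\le p<\infty$.

Put $r_0=s\sqrt{\ln(1/s)}$. Choose a second cutoff $\xi$ that equals 1 within radius $r_0$, vanishes beyond $r_0+s$, and has gradient $O(1/s)$. Outside $r_0$, the function $g_s$ has integral $O(s)$ and maximum $O(1/s)$. H\"older's inequality on each spot gives $\int(1-\xi)^2g_s|\phi|^2\le Cs^{1-\epsilon}$. Together with Eq.~(\ref{expel}), this implies
\[
|\langle(1-\xi)\phi,M\psi\rangle|\le Cs^{1/2-\epsilon}.
\]

On the support of $\xi$ we have $g_s\ge cs^{-1+\epsilon}$. By Eq.~(\ref{expel}), the norm of $\psi$ there is at most $Cs^{1/2-\epsilon}$. H\"older's inequality also gives $\|\xi\phi\|\le Cs^{1-\epsilon}$ and $\|\cH_0(\xi\phi)\|\le Cs^{-\epsilon}$. Using $M\psi=u+i\psi-\cH_0\psi$, we find
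\[
|\langle\xi\phi,M\psi\rangle|\le2\|\xi\phi\|+|\langle\cH_0(\xi\phi),\psi\rangle|\le Cs^{1/2-\epsilon}.
\]
Adding the two parts proves Eq.~(\ref{AA}).

\subsection{\label{Sec3D}The AB and BA stacking regions}

We now show that $\Hch$ has exactly flat bands at the value~(\ref{alpha}) for every $s$, and we estimate their gap. Near an AB or BA spot, with local coordinate $w$, we have $D=-2i\partial_{\bar w}+\alpha g_sN$. Here $N$ is a constant matrix with $N^2=0$.

Let $D'$ be the same operator with another radial profile $g'$ of unit integral, also supported in $|w|\le1/4$. Denote by $m_s$ and $m'$ the integrals of the two profiles within radius $|w|$. Since $\partial_{\bar w}(m_s/w)=\pi g_s$, direct substitution gives
\begin{equation}\label{gauge}
DU=UD',\qquad U=1+\beta N,\qquad \beta=\frac{\alpha}{2\pi i}\,\frac{m_s-m'}{w}.
\end{equation}
The matrix $U$ is invertible and equals 1 outside the spots. The zero modes for different radial profiles are therefore in one-to-one correspondence. This includes the point profile $m'=1$, whose zero modes are meromorphic.

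\emph{Zero modes.} We seek solutions $(f_1,f_2)$ with Bloch momenta $k+\kappa$ and $k$. For the point profile, $f_1$ has at most simple poles on $1+\Lambda$, with residue $\alpha f_2/(2\pi i)$. Likewise, $f_2$ has at most simple poles on $-1+\Lambda$, with residue $\alpha f_1/(2\pi i)$.

For $k\notin\Lambda^*$, the unique meromorphic Bloch function with simple poles on $\Lambda$ and unit residue at the origin is
\begin{equation}\label{Phi}
\Phi_k(z)=e^{\pi\bar z_kz/\cA}\,\frac{\sigma_W(z_k-z)}{\sigma_W(z_k)\,\sigma_W(z)},\qquad z_k=k/\kappa .
\end{equation}
Here $\sigma_W$ is the Weierstrass sigma function of $\Lambda$, which obeys $\sigma_W(z+n)=\pm e^{\pi\bar n(z+n/2)/\cA}\sigma_W(z)$. For $k\neq0,-\kappa$ modulo $\Lambda^*$, we must have $f_1=c_1\Phi_{k+\kappa}(z-1)$ and $f_2=c_2\Phi_k(z+1)$, with
\begin{equation}\label{linear}
c_1=\frac{\alpha}{2\pi i}\,\Phi_k(2)\,c_2,\qquad c_2=\frac{\alpha}{2\pi i}\,\Phi_{k+\kappa}(-2)\,c_1 .
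\end{equation}

The product $\Phi_k(2)\Phi_{k+\kappa}(-2)$ is a constant multiple of
\[
\frac{\sigma_W(z_k-2)\,\sigma_W(z_k+3)}{\sigma_W(z_k)\,\sigma_W(z_k+1)} .
\]
Because $3\in\Lambda$, all poles cancel. The product is entire and periodic in $k$, so it is constant. At $k=\kappa$, the relation $\Phi_{-k}(-z)=-\Phi_k(z)$ shows that its value is $-\Phi_\kappa(-1)^2$. Equation~(\ref{linear}) thus has a nonzero solution for all these $k$ precisely when
\begin{equation}\label{magic}
\alpha^2\,\Phi_\kappa(-1)^2=4\pi^2 .
\end{equation}

Uniqueness gives $\overline{\Phi_\kappa(\bar z)}=\Phi_\kappa(z)$, so $\Phi_\kappa(-1)$ is real. The function $\Phi_\kappa^3$ is elliptic, with a triple pole at 0 and a triple zero at 1. For the hexagonal lattice $\Lambda$, threefold symmetry gives $g_2=0$ and $\wp(1)=0$. Hence $\wp''=6\wp^2$ has a double zero at 1, and comparison of zeros and poles gives $\Phi_\kappa(z)^3=[\wp'(1)-\wp'(z)]/2$. The known invariant $g_3(\EE)=\Gamma(1/3)^{18}/(2\pi)^6$~\cite{DLMF} then yields
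\begin{equation}
\Phi_\kappa(-1)^6=\wp'(1)^2=-g_3(\Lambda)=\frac{g_3(\EE)}{27},\qquad
|\Phi_\kappa(-1)|=\frac{\Gamma(1/3)^3}{2\sqrt3\,\pi}.
\end{equation}
The positive solution of Eq.~(\ref{magic}) is exactly the value~(\ref{alpha}). In the normalization of Ref.~\cite{TKV}, it is $\alpha/2\pi\approx0.566$, compared with $0.586$ for first-harmonic tunneling.

At $k=0$, the function $f_2$ is elliptic with at most one simple pole per cell, so it is constant. This fixes $f_1$, and the remaining condition $f_1(-1)=0$ holds because $\Phi_\kappa(-2)=0$. The case $k=-\kappa$ is the same with the layers exchanged. Thus $D$ has exactly one zero mode at every $k$, and these modes form a smooth line bundle.

\emph{Chern numbers.} Evaluating $f_2$ at $z=0$, which lies outside the AB and BA spots, defines a section of the dual bundle over the Brillouin zone. It is nonzero at $k=0$. At every other $k$ we can normalize $c_2=1$, and the section equals $\Phi_k(1)$. By Eq.~(\ref{Phi}), it has one simple zero, at $k=\kappa$. The Chern number therefore has modulus 1.

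The map $f(z)\mapsto\overline{f(-z)}$ takes the zero modes of $D$ onto those of $D^\dagger$. It is antiunitary and preserves $k$, so it reverses the Chern number. Time reversal, which exchanges the valleys, reverses it as well. The four zero-mode projectors $\Pi^0_{\nu a}$ thus have Chern numbers $\nu a$, up to an overall sign.

\emph{Gap.} Now take a fixed smooth profile $g'$ in Eq.~(\ref{gauge}). The operator $D'$ is elliptic, and the dimension of its kernel is constant over the compact Brillouin zone. On one cell, uniformly in $k$, we therefore have
\[
{\rm dist}_{L^2}(f',\ker D')\le C\|D'f'\|_{H^{-1}} .
\]
Furthermore, $|\beta|\le C/(|w|+s)$, so $\|\beta\|_{L^p}\le C_ps^{2/p-1}$ for $p>2$. By the Sobolev inequality, multiplication by $\beta$ has norm at most $Cs^{-\epsilon}$ from $H^1$ to $L^2$. By duality, the same holds from $L^2$ to $H^{-1}$.

Given $f$, put $f'=U^{-1}f$, so that $D'f'=(1-\beta N)Df$. After subtracting a zero mode from $f$, we have $\|f'\|\le Cs^{-\epsilon}\|Df\|$. On the disk of radius $1/2$ around each spot, $Nf'=Nf$ satisfies $-2i\partial_{\bar w}(Nf)=NDf$. Its $H^1$ norm on the spot is hence at most $C(\|Df\|+\|f'\|)$. It follows that $f=f'+\beta Nf'$ obeys $\|f\|\le Cs^{-2\epsilon}\|Df\|$. This bounds all nonzero singular values of $D$ from below. Renaming $\epsilon$, we conclude that
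\begin{equation}\label{gap}
{\rm spec}\,\Hch\subset\{0\}\cup\{E:|E|\ge cs^\epsilon\}.
\end{equation}

\subsection{\label{Sec3E}The bandwidth and topology of the full system}

Equations~(\ref{reduction}) and~(\ref{AA}) compare the resolvent of $(H-E_D)/E_*$ with $J(\Hch-i)^{-1}J^\dagger$. Because the tunneling has norm $O(s^{-2})$, the part of $(\Hch-i)^{-1}$ at momenta above $1/(2\eta)$ is $O(s^3)$. We may therefore replace $J$ by any unitary extension of it. Both resolvents are normal operators, so their spectra lie within $Cs^{1/2-\epsilon}$ of each other. Together with Eq.~(\ref{gap}), this proves property (i). The choice $\epsilon=1/50$ gives Eq.~(\ref{ratio}).

Let $\Pi$ be the spectral projector of $H$ on the flat bands. Let $\tilde J$ be $J$ composed with a smooth momentum cutoff that falls from 1 to 0 between $1/(2\eta)$ and $1/\eta$. The resolvent error is much smaller than the gap, so a contour integral gives
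\begin{equation}\label{proj}
\Big\|\Pi-\sum_{\nu,a}\tilde J\,\Pi^0_{\nu a}\tilde J^\dagger\Big\|\le Cs^{1/2-\epsilon}.
\end{equation}

Valley and sublattice are not exactly conserved by $H$. We resolve them by Prodan's construction for spin Chern numbers~\cite{Prodan}, which here produces the sublattice-polarized basis familiar from TBG~\cite{Bultinck}. On the $s$ bands, let $\mathcal S$ equal $a$ on sublattice $a$. Let $\mathcal N$ be a fixed smooth real function of quasimomentum that equals $\nu$ near the valley $\nu$ of each layer. Put $\mathcal O=2\mathcal N+\mathcal S$, extended by zero to the higher bands.

By construction, $\mathcal O\tilde J=\tilde J(2\nu+a)$. Equation~(\ref{proj}) then shows that the spectrum of $\Pi\mathcal O\Pi$ on the flat bands consists of four narrow clusters, near $\pm1$ and $\pm3$. Their spectral projectors $\Pi_{\nu a}$ define the four subbands, and
\begin{equation}\label{sub}
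\big\|\Pi_{\nu a}-\tilde J\,\Pi^0_{\nu a}\tilde J^\dagger\big\|\to0\qquad(s\to0).
\end{equation}

Without periodicity, the Chern number of a projector $\Pi'$ is the Fredholm index of $\Pi'e^{i\varphi}\Pi'$ on its range, where $\varphi$ is the polar angle~\cite{ASS,BES}. The index is defined whenever $[\Pi',e^{i\varphi}]$ is compact. For a smooth Bloch bundle it equals the usual Chern number, with a fixed sign convention.

The derivatives of $e^{i\varphi}$ vanish at infinity, and the resolvents of $H$ and $\Hch$ are locally compact. These resolvents therefore commute with $e^{i\varphi}$ up to compact operators. The same is true of $\mathcal O$ and $\tilde J$, which are locally compact and have rapidly decaying kernels. The property passes to the isolated spectral projectors $\Pi$, $\Pi_{\nu a}$ and $\Pi^0_{\nu a}$.

By Eq.~(\ref{sub}), the operator $\Pi_{\nu a}\tilde J\,\Pi^0_{\nu a}$ is invertible between the ranges of the two projectors for small $s$. It intertwines their Fredholm operators up to a compact term, so the indices agree. The Chern numbers found in Sec.~\ref{Sec3D} are therefore those of $\Pi_{\nu a}$, which proves property (ii). When $\theta$ is commensurate, they are the net windings of the Wilson loops of the four subbands.

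\section{\label{Sec4}Discussion and Conclusion}

The bands obtained here are topological in the valley-resolved sense used for TBG. Each valley contains two subbands with opposite Chern numbers, and the total vanishes, as time-reversal symmetry requires. The flat-band projector also approaches that of an exactly flat chiral model in norm, by Eq.~(\ref{proj}). The chiral limit is thus reached with a uniform ICS, without lattice relaxation or shaped coupling beams.

The result is consistent with the numerical findings of Refs.~\cite{Luo,Sui}, which concern shallow lattices and supercells containing a single moir\'e period. In our construction the relevant period is $1/|\lambda|$, which is large even when the twist angle is large. The depth is then increased until the Wannier functions resolve the stacking of the commensurate approximant.

The result has three limitations. First, it is asymptotic: we have not computed the threshold for $\ell$ or optimized the exponent in Eq.~(\ref{ratio}), and at a typical angle the bound decreases only as a power of $1/\ln\ell$. Second, a set of angles of measure zero is not covered by the limit. It contains every fixed commensurate angle and badly approximable angles such as $30^\circ$. Third, the improvement concerns the relative bandwidth, while the absolute gap is exponentially small in $\sqrt{V_0/E_r}$. Even the values $\ell^2=7$ and $s=1/2$, which lie outside the proven range, correspond to $V_0\approx330E_r$ in Eq.~(\ref{critical}). Whether a useful part of the effect survives at accessible depths remains open.

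In conclusion, the twisted bilayer honeycomb optical lattice has no largest angle for topological flat bands, and no positive lower limit on their relative bandwidth. At almost every twist angle, tuning only the lattice depth and a uniform ICS makes $\Delta E/\Delta_g$ arbitrarily small, with the critical coupling given by Eq.~(\ref{critical}).

\end{document}
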